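\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nl}{\varnothing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{\bf SURVIVAL OF REVERSIBLE\\ NEAREST PARTICLE SYSTEMS\\ IN RANDOM ENVIRONMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite reversible nearest particle systems on $\ZZ$ whose birth rates are multiplied by IID site weights $\lambda_x$. Chen and Liggett (1992) proved survival when $\EE\log\lambda_0>0$ and extinction when $\EE\lambda_0<1$, and found that either can happen in between. We close this gap. Under mild moment conditions on the environment, and for a class of spacing laws that includes all attractive systems and all regularly varying laws, the system survives if and only if the quenched free energy of an associated disordered pinning model is strictly positive. In particular, the critical system dies out. We obtain the same criterion for a branching process encoded by the moves at the right edge of the system. As an application, the Harris criterion for pinning models decides whether the bound $\EE\lambda_0=1$ is sharp at weak disorder.
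\end{abstract}

\section{Introduction}

In this paper we determine when a reversible growth model in a random environment survives. The model is a continuous-time Markov chain $(A_t)_{t\ge0}$ in the state space
$$\mathcal A:=\{A\subset\ZZ\colon A\text{ is finite}\},$$
where we think of each $x\in A$ as occupied by a particle. Its parameters are a \emph{spacing law} $\beta$, which is a strictly positive probability mass function on $\NN=\{1,2,\ldots\}$, and an \emph{environment} $\lambda=(\lambda_x)_{x\in\ZZ}$ of positive numbers. The empty set is absorbing, and the transitions from $A\neq\nl$ are as follows.
\begin{itemize}
\item Each particle dies at rate $1$.
\item A particle is born at $y>\max A$ at rate $\lambda_y\beta(y-\max A)$, and at $y<\min A$ at rate $\lambda_y\beta(\min A-y)$.
\item If the nearest particles to the left and right of a vacant site $y$ are at distances $l$ and $r$, a particle is born at $y$ at rate $\lambda_y\beta(l)\beta(r)/\beta(l+r)$.
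\end{itemize}
This is the \emph{finite reversible nearest particle system}. Between non-empty states, the rates are in detailed balance with the weights
\begin{equation}\label{eq:w}
w(\{x_1<\cdots<x_k\}):=\prod_{i=1}^k\lambda_{x_i}\prod_{i=2}^k\beta(x_i-x_{i-1}).
\end{equation}
We write $h(A)$ for the probability, in a given environment, that the chain starting from $A$ never reaches $\nl$. The system \emph{survives} if $h(\{0\})>0$ and \emph{dies out} otherwise.

Nearest particle systems go back to Spitzer \cite{spitzer}; see \cite[Chapter VII]{liggett}. For a constant environment, Griffeath and Liggett \cite{GL} used electrical network methods to show that the finite system survives if and only if the constant exceeds $1$. Finer properties of the homogeneous model were studied e.g.\ in \cite{liggett83,MS,CLZ}. Chen and Liggett \cite{CL} introduced the model with IID $(\lambda_x)_{x\in\ZZ}$. They proved that it survives if $\EE\log\lambda_0>0$ and dies out if $\EE\lambda_0<1$, and they showed that both behaviours occur when $\EE\log\lambda_0<0$ and $\EE\lambda_0>1$. This leaves the following problem, which to our knowledge has remained open.

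\begin{prob}\label{prob}
For an IID environment, find a necessary and sufficient condition for survival. In particular, decide whether the critical system survives.
\end{prob}

The weights \eqref{eq:w} also define the \emph{disordered pinning model} \cite{giacomin}. For $x\le y$, let $Z(x,y)$ be the sum of $w(A)$ over all $A$ with $\min A=x$ and $\max A=y$. Then $Z(0,n)/\lambda_0$ is the partition function of a renewal process with inter-arrival law $\beta$ that is pinned at $n$ and collects a factor $\lambda_x$ for a renewal at $x$. Since $Z(0,m+n)\ge Z(0,m)Z(m,m+n)/\lambda_m$, the \emph{quenched free energy}
\begin{equation}\label{eq:F}
F:=\lim_{n\to\infty}\frac1n\,\EE\log Z(0,n)=\sup_{n\ge1}\frac1n\,\EE\log\frac{Z(0,n)}{\lambda_0}
\end{equation}
exists whenever $\log\lambda_0$ is integrable. The \emph{localised phase} $\{F>0\}$ has been studied in depth \cite{AS,alexander,DGLT,AZ,BL}. In the homogeneous case, Bernardin and Toninelli \cite{BT} showed that the localisation transition is reflected in the mixing time of a closely related dynamics on a finite interval.

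\subsection{Main results}

Throughout, the environment is IID with law $\PP$, and we make two assumptions.
\begin{enumerate}
\item[(A)] There is $\kappa<\infty$ such that $\beta(m)\le\kappa\beta(n)$ for all $m\ge n\ge1$.
\item[(B)] We have $\bar\lambda:=\EE\lambda_0<\infty$, and $\EE|\log\lambda_0|^p<\infty$ for some $p\in(1,2]$.
\end{enumerate}
Assumption (A) places no restriction on how heavy or light the tail of $\beta$ is. It holds for all regularly varying $\beta$. It also holds, with $\kappa=1$, whenever the system is \emph{attractive}, i.e.\ the birth rates are non-decreasing in $A$. Indeed, $\beta(n+1)/\beta(n)$ is then non-decreasing, and hence less than $1$ because $\beta$ is summable.

All non-empty states communicate, so survival is a translation-invariant property of $\lambda$ and has $\PP$-probability $0$ or $1$. Our main result solves Problem \ref{prob} under (A) and (B).

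\begin{thm}\label{thm:main}
The system survives for almost every environment if $F>0$, and dies out for almost every environment if $F\le0$. Equivalently, it survives if and only if
$$\EE\log\frac{Z(0,n)}{\lambda_0}>0\qquad\text{for some }n\ge1.$$
\end{thm}

The moves at the right edge of the system carry a genealogy. Given $\lambda$, consider a population descending from one individual at site $0$. An individual at $x$ lives for an exponential time of rate $1$, during which it has children at each site $y>x$ at rate $\lambda_y\beta(y-x)$. Different individuals behave independently. We call this the \emph{edge branching process} and denote by $s$ the probability, given $\lambda$, that its family tree is infinite. When the tree is explored depth-first, the sites on the current ancestral line evolve as the particle system with all moves suppressed except those at the right edge. It turns out that the suppressed moves never make the difference between extinction and survival.

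\begin{thm}\label{thm:branching}
We have $\EE(\lambda_0s)\le\EE\big(\lambda_0h(\{0\})\big)$. Furthermore, $s>0$ almost surely if $F>0$, and $s=0$ almost surely if $F\le0$.
\end{thm}

To discuss the phase transition, we multiply the environment by a parameter $a>0$.

\begin{cor}\label{cor:critical}
There is $a_c\in[1/\bar\lambda,\exp(-\EE\log\lambda_0)]$ such that the system in the environment $(a\lambda_x)_{x\in\ZZ}$ survives if and only if $a>a_c$. Almost surely, $h(\{0\})\to0$ as $a\downarrow a_c$.
\end{cor}

Since $a_c$ is the quenched critical point of the pinning model, known results on that model tell us when the bounds of Chen and Liggett are sharp.

\begin{cor}\label{cor:harris}
Let $\beta(n)=\varphi(n)n^{-1-\alpha}$ with $\alpha\ge0$ and $\varphi$ slowly varying. For $\theta>0$, let $\lambda_x=e^{\theta\omega_x}/\EE e^{\theta\omega_0}$, where the $\omega_x$ are IID with mean $0$, variance $1$ and all exponential moments finite. Thus $\bar\lambda=1$.
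\begin{enumerate}
\item[\rm(a)] If $\sum_nn^{2\alpha-2}\varphi(n)^{-2}=\infty$, in particular if $\alpha>1/2$, then $a_c>1$ for all $\theta>0$.
\item[\rm(b)] If this series converges, in particular if $\alpha<1/2$, then $a_c=1$ for all sufficiently small $\theta$. If $\alpha=0$, then $a_c=1$ for all $\theta>0$.
\item[\rm(c)] In all cases, $a_c<\exp(-\EE\log\lambda_0)$.
\end{enumerate}
\end{cor}

Survival for $F>0$ follows from the Dirichlet principle, in the spirit of \cite{GL,CL}. The main work is to prove extinction for $F\le0$. The classical argument cuts the state space according to the number of particles. When $\bar\lambda>1$, rare favourable stretches make the mean conductances of these cuts grow exponentially, even if $F\le0$. We cut in space instead, at sites chosen according to the environment. We show that survival forces all such cuts to have large conductance, and we turn this into exponential growth of $Z$ by an induction over scales. The environment is never multiplied by a factor larger than $1$ in this argument, which is why it covers the critical point.

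\subsection{Structure}

In Section \ref{sec:survival} we derive an energy identity for $h$ and use the edge branching process to prove survival when $F>0$. In Section \ref{sec:extinction} we prove the converse, complete the proofs of Theorems \ref{thm:main} and \ref{thm:branching}, and deduce Corollaries \ref{cor:critical} and \ref{cor:harris}.

\section{Proof of survival when $F>0$}\label{sec:survival}

Section \ref{sec:energy} describes the system as an electrical network and computes the mean energy per site of its harmonic functions. Section \ref{sec:branching} compares this network with the tree that encodes the edge branching process. Intervals of sites are intervals of $\ZZ$, we abbreviate $A\cup\{y\}$ to $A\cup y$, and $\diam A:=\max A-\min A$.

\subsection{An energy identity}\label{sec:energy}

As $\bar\lambda<\infty$, all total jump rates are finite almost surely. There is no explosion. Indeed, when the largest site occupied so far is $r$, a particle is born at $y>r$ at rate at most $\kappa\lambda_y\beta(y-r)$. The probability of $k$ new records by time $t$, averaged over $\lambda$, is therefore at most $(\kappa\bar\lambda t)^k/k!$, and the same holds on the left.

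An \emph{edge} is a pair $(A,y)$ with $\nl\neq A\in\mathcal A$ and $y\notin A$. It joins $A$ to $A\cup y$ and has conductance $w(A\cup y)$. For a function $f$ on $\mathcal A$, put $\nabla f(A,y):=f(A\cup y)-f(A)$. Since the birth rate at $y$ is $w(A\cup y)/w(A)$, a bounded function $f$ is harmonic at $A\neq\nl$ if and only if
\begin{equation}\label{eq:harmonic}
\sum_{y\notin A}w(A\cup y)\nabla f(A,y)+\sum_{x\in A}w(A)\big(f(A\setminus\{x\})-f(A)\big)=0.
\end{equation}
This holds for $f=h$ at every $A\neq\nl$, and $h(\nl)=0$.

For $L\ge1$, let $1-h_L(A)$ be the probability that the chain from $A$ reaches $\nl$ without visiting a set of diameter greater than $L$. Then $h_L(\nl)=0$, we have $h_L(A)=1$ if $\diam A>L$, and $h_L$ is harmonic at all other $A$. Also, $h_L\downarrow h$ as $L\to\infty$. The functions $h$ and $h_L$ are unchanged when $A$ and $\lambda$ are translated together. For such functions we define
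$$\mathcal E(f):=\EE\sum_{(A,y)\colon\min A=0}w(A\cup y)\big(\nabla f(A,y)\big)^2.$$

\begin{lem}\label{lem:energy}
For all $L\ge1$,
\begin{equation}\label{eq:energy}
\mathcal E(h_L)+\EE\big(\lambda_0h_L(\{0\})^2\big)=\EE\big(\lambda_0h_L(\{0\})\big).
\end{equation}
Consequently, $\mathcal E(h)\le\bar\lambda$.
\end{lem}

\begin{proof}
Let $q:=1-h_L$. At each $A\neq\nl$, either $q(A)=0$ or $q$ is harmonic. Hence $q(A)$ times the left-hand side of \eqref{eq:harmonic}, with $f=q$, vanishes. We sum over all $A$ with $\min A=0$ and take expectations. Only the finitely many $A$ with $\diam A\le L$ contribute, and $\EE\sum_{y\notin A}w(A\cup y)<\infty$ for each of them, so everything converges absolutely. Writing the sets with at least two elements in the death terms as $A\cup y$, we obtain
\begin{align*}
0={}&\EE\sum_{(A,y)\colon\min A=0}w(A\cup y)q(A)\nabla q(A,y)\\
&-\EE\sum_{(A,y)\colon\min(A\cup y)=0}w(A\cup y)q(A\cup y)\nabla q(A,y)+\EE\big(\lambda_0q(\{0\})(1-q(\{0\}))\big).
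\end{align*}
Each of the two sums contains exactly one edge from every translation class of edges, and the expectation of a summand depends only on the class. We may therefore take the second sum over $\min A=0$ as well. The two sums then combine to $-\mathcal E(q)=-\mathcal E(h_L)$, which gives \eqref{eq:energy}. The last claim follows by Fatou's lemma.
\end{proof}

\subsection{The edge branching process}\label{sec:branching}

We use the classical encoding of a family tree by its depth-first exploration; see e.g.\ \cite{GK,lambert}. Follow the life of the ancestor. Whenever the current individual has a child, suspend its life, explore the child and all its descendants in the same way, and then resume. Record the set of sites of the current individual and its ancestors. By the lack of memory property, this set is a Markov chain that starts from $\{0\}$, moves from $A$ to $A\cup y$ at rate $\lambda_y\beta(y-\max A)$ for $y>\max A$, and deletes $\max A$ at rate $1$. It reaches $\nl$ if and only if the family tree is finite.

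Its jump chain is the random walk on the tree $\mathcal T$ formed by the edges $(A,y)$ with $\min A=0$ and $y>\max A$, together with a link of conductance $\lambda_0$ between $\nl$ and $\{0\}$.

\begin{prop}\label{prop:survival}
We have $\EE(\lambda_0s)\le\EE\big(\lambda_0h(\{0\})\big)$. If $F>0$, then $s>0$ almost surely, and the system survives.
\end{prop}

\begin{proof}
Identify all vertices of $\mathcal T$ of diameter greater than $L$ with a single vertex $\partial$. This gives a finite network. The effective conductance between $\nl$ and $\partial$ is $\lambda_0$ times the probability that the walk from $\{0\}$ hits $\partial$ before $\nl$, so it is at least $\lambda_0s$. By the Dirichlet principle \cite[Chapter 2]{LP}, the effective conductance is the minimal energy of a function that equals $0$ at $\nl$ and $1$ at $\partial$. As $h_L$ is such a function,
$$\lambda_0s\le\lambda_0h_L(\{0\})^2+\sum_{(A,y)\colon\min A=0,\ y>\max A}w(A\cup y)\big(\nabla h_L(A,y)\big)^2.$$
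Taking expectations, applying \eqref{eq:energy} and letting $L\to\infty$ yields the first claim.

Now let $F>0$ and choose $n$ with $\EE\log(Z(0,n)/\lambda_0)>0$. Let $Y_k$ be the number of individuals at site $kn$ that have ancestors at each of $0,n,\ldots,(k-1)n$, with $Y_0=1$. The offspring law that leads from $Y_{k-1}$ to $Y_k$ depends only on the environment in $((k-1)n,kn]$. Hence $(Y_k)_{k\ge0}$ is a branching process in an IID random environment. By Smith and Wilkinson \cite{SW}, such a process survives with positive probability if the mean $\mu$ of the offspring law and its mass $\pi$ on $\NN$ satisfy
$$\EE|\log\mu|<\infty,\qquad\EE\log\mu>0\qquad\text{and}\qquad\EE|\log\pi|<\infty.$$
Here $\mu=Z(0,n)/\lambda_0$ is integrable and at least $\lambda_n\beta(n)$, while $\pi\ge\lambda_n\beta(n)/(1+\lambda_n\beta(n))$. So these conditions hold, and $\PP(s>0)>0$. By ergodicity there is almost surely a site $y>0$ from which an infinite family tree has positive probability. Since the ancestor can have a child at $y$, we find $s>0$ almost surely. The first claim now shows that the system survives.
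\end{proof}

\section{Proof of extinction when $F\le0$}\label{sec:extinction}

We will show that survival implies $F>0$. After recalling two inequalities in Section \ref{sec:lit}, we prove in Section \ref{sec:cuts} that survival forces large cuts. Section \ref{sec:gain} introduces a local quantity, the gain of a block, which bounds $F$ from below, and relates it to the cuts. Section \ref{sec:scales} contains the induction over scales. We conclude in Section \ref{sec:proofs} and discuss consequences in Section \ref{sec:conseq}.

We will use the notation
$$\rho(n):=\min_{1\le m\le n}\beta(m),\qquad R(n):=\sum_{m>n}\rho(m),\qquad\Xi(I):=\sum_{\nl\neq A\subseteq I}w(A),$$
for finite intervals $I$. The function $\rho$ is positive and non-increasing, and $\rho\le\beta\le\kappa\rho$ by (A).

\subsection{Two inequalities from the literature}\label{sec:lit}

\begin{lem}[Harris \cite{harris}]\label{lem:harris}
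If finitely many events are all increasing, or all decreasing, in a family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.
\end{lem}

\begin{lem}[von Bahr and Esseen \cite{vBE}]\label{lem:vbe}
If $D_1,\ldots,D_k$ are martingale differences and $1\le p\le2$, then $\EE|D_1+\cdots+D_k|^p\le2\sum_{i=1}^k\EE|D_i|^p$.
\end{lem}

\subsection{Survival forces large cuts}\label{sec:cuts}

For $u,N\ge1$, define
$$V(u):=\sum_{\nl\neq A\subseteq(0,u]}w(A)\sum_{y>u}\rho(y-\max A)\qquad\text{and}\qquad V_N^*:=\min_{2N\le u<3N}V(u).$$
Up to a constant and the weight of the new site, $V(u)$ is the total conductance of the edges along which the system can leave $(0,u]$ to the right.

\begin{prop}\label{prop:cuts}
If the system survives, then $V_N^*/N\to\infty$ in probability as $N\to\infty$.
\end{prop}

\begin{proof}
Suppose that there are $c,C>0$ such that $D^+:=\{V_N^*\le CN\}$ has probability at least $c$ for infinitely many $N$, and consider only such $N$. We will show that $\sigma:=\EE(\lambda_0h(\{0\}))$ vanishes.

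On $D^+$, let $U^+$ be the smallest $u\in[2N,3N)$ with $V(u)\le CN$, and put
$$Q^+:=\sum_{\nl\neq A\subseteq(0,U^+]}\ \sum_{y>U^+}w(A\cup y).$$
Set $Q^+:=0$ off $D^+$. The event $\{U^+=u\}$ is determined by $\lambda_1,\ldots,\lambda_u$. On this event, the conditional expectation of $Q^+$ given these variables is at most $\kappa\bar\lambda V(u)$. Hence $\EE Q^+\le\kappa\bar\lambda CN$.

Define $D^-$, $U^-$ and $Q^-$ as the mirror images of these objects under $x\mapsto3N+1-x$. The events $D^+$ and $D^-$ are decreasing in $\lambda$, so $D:=D^+\cap D^-$ has probability at least $c^2$ by Lemma \ref{lem:harris}. On $D$, the interval $J:=[U^-,U^+]$ satisfies $(N,2N]\subseteq J\subseteq(0,3N]$. Let $\partial J$ be the set of edges $(A,y)$ with $A\subseteq J$ and $y\notin J$. Its total conductance is at most $Q^++Q^-$.

Now sum \eqref{eq:harmonic}, with $f=h$, over all non-empty $A\subseteq J$. The contributions of edges between such sets cancel, and we are left with
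\begin{equation}\label{eq:flux}
\sum_{x\in J}\lambda_xh(\{x\})=\sum_{(A,y)\in\partial J}w(A\cup y)\nabla h(A,y).
\end{equation}
We take expectations on $D$. By the $L^1$ ergodic theorem, applied to the sum over $x\in(N,2N]$, the left-hand side gives at least $(c^2\sigma-o(1))N$.

For the right-hand side, fix $L\ge1$ and call an edge \emph{short} if $\diam(A\cup y)\le L$ and \emph{long} otherwise. A short edge of $\partial J$ is determined by $A\cup y$, and this set lies within distance $L$ of $U^+$ or of $U^-$. As $|\nabla h|\le1$, the short edges contribute at most
$$2\,\EE\max_{1\le x\le3N}\Xi([x-L,x+L])=o(N),$$
since the variables in the maximum are identically distributed and integrable. Let $\mathcal E_L$ be the contribution of long edges to $\mathcal E(h)$. Every edge of $\partial J$ has $\min A\in(0,3N]$. By the Cauchy--Schwarz inequality and stationarity, the long edges contribute at most
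$$\big(\EE(Q^++Q^-)\big)^{1/2}(3N\mathcal E_L)^{1/2}\le(6\kappa\bar\lambda C\mathcal E_L)^{1/2}N.$$
Dividing by $N$ and letting $N\to\infty$, we get $c^2\sigma\le(6\kappa\bar\lambda C\mathcal E_L)^{1/2}$. By Lemma \ref{lem:energy}, $\mathcal E(h)$ is finite, so $\mathcal E_L\to0$ as $L\to\infty$. Hence $\sigma=0$, and the system dies out.
\end{proof}

\subsection{Excessive functions and the gain of a block}\label{sec:gain}

\begin{defn}[Gain]
A function $b\colon I\to[0,\infty)$ on a finite interval $I$ is \emph{excessive on $I$} if
$$b(x)\ge\lambda_x\sum_{y\in I,\ y>x}\beta(y-x)b(y)\qquad\text{for all }x\in I.$$
We write $b(J):=\sum_{x\in J}b(x)$ for $J\subseteq I$. For $n\ge1$ and $l\in\ZZ$, the \emph{gain} of the block $(l,l+n]$ is
$$X_n(l):=\inf_b\ \log\frac{b((l,l+n])}{b((l+n,l+2n])},$$
where the infimum is over all $b$ that are excessive on $(l,l+2n]$ and for which the denominator is positive. We abbreviate $X_n:=X_n(0)$.
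\end{defn}

The gain $X_n(l)$ depends only on the environment in $(l,l+2n]$. Restrictions of excessive functions to subintervals are excessive, so the gains of consecutive blocks can be added up. The basic example is $b(x)=Z(x,r)$, which is excessive on every interval with right endpoint $r$.

\begin{lem}\label{lem:iterate}
If $b$ is excessive on $(l,r]$ and $l<u\le r$, then
\begin{equation}\label{eq:iterate}
b((l,u])\ge\sum_{\nl\neq A\subseteq(l,u]}w(A)\sum_{u<y\le r}\rho(y-\max A)b(y).
\end{equation}
In particular, $X_n\ge\log\big(\Xi((0,n])\rho(2n)\big)$.
\end{lem}

\begin{proof}
For $x\in(l,u]$, let $\psi(x):=\sum_{u<y\le r}\rho(y-x)b(y)$. Then
$$b(x)\ge\lambda_x\psi(x)+\lambda_x\sum_{x<x'\le u}\beta(x'-x)b(x').$$
By downward induction on $x$, we find that $b(x)$ is at least the sum of $w(A)\psi(\max A)$ over all $A\subseteq(l,u]$ with $\min A=x$. Summing over $x$ gives \eqref{eq:iterate}. The last claim is the case $(l,u,r)=(0,n,2n)$.
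\end{proof}

\begin{lem}\label{lem:conc}
The gain $X_n$ is a finite, continuous and non-decreasing function of $\lambda_1,\ldots,\lambda_{2n}$. If $F\le0$, there is $C_0<\infty$ such that
$$\PP(X_n\ge g)\le C_0\,n\,g^{-p}\qquad\text{for all }n\ge1\text{ and }g>0.$$
\end{lem}

\begin{proof}
Finiteness follows from Lemma \ref{lem:iterate} and the example $b=Z(\,\cdot\,,2n)$. Let us multiply one weight $\lambda_x$ by $e^t$, where $t>0$. The set of excessive functions shrinks, so $X_n$ does not decrease. On the other hand, if $b$ is excessive for the old environment, then multiplying $b(y)$ by $e^t$ for all $y\le x$ gives a function $b'$ that is excessive for the new one. As $b\le b'\le e^tb$, the gain increases by at most $t$. Thus $X_n$ is $1$-Lipschitz in each $\log\lambda_x$, and in particular continuous and integrable.

Reveal $\lambda_1,\ldots,\lambda_{2n}$ one at a time. By the Lipschitz property and Jensen's inequality, each of the resulting martingale differences of $X_n$ has $p$-th absolute moment at most $\EE|\log\lambda_0-\log\lambda_1|^p$. Lemma \ref{lem:vbe} yields $\EE|X_n-\EE X_n|^p\le C_0n$.

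By Markov's inequality, it remains to show that $\EE X_n\le nF$. Let $r:=(m+1)n$ and $b:=Z(\,\cdot\,,r)$. Since $b((mn,r])\ge b(r)=\lambda_r$, we have
$$Z(0,r)\ge\lambda_0\rho(n)\,b((0,n])\ge\lambda_0\lambda_r\rho(n)\exp\Big(\sum_{k=0}^{m-1}X_n(kn)\Big).$$
Now take logarithms and expectations, divide by $m$ and let $m\to\infty$.
\end{proof}

The next result says that a large cut either produces a gain or is due to very long jumps. The cut site in the proof is chosen as in F.~Riesz's rising sun lemma.

\begin{prop}\label{prop:dichotomy}
Suppose that the system survives. Then for all $K\in\NN$ and $C>0$,
$$\PP\big(X_n<1\ \text{ and }\ \Xi((0,2n])R(Kn)<Cn\big)\longrightarrow0\qquad\text{as }n\to\infty\text{ along even integers}.$$
\end{prop}

\begin{proof}
Write $n=2N$ and $\ell:=Kn$. We first show that every $b$ that is excessive on $(0,3N]$ satisfies
\begin{equation}\label{eq:sun}
b((0,3N])\ge\frac{V_N^*-\Xi((0,3N])R(\ell)}{N+\ell}\;b((2N,3N]).
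\end{equation}
Extend $b$ by zero to the right of $3N$. Put $d:=b((2N,3N])/(N+\ell)$ and
$$S(u):=b((2N,u])-d\,(u-2N),\qquad2N\le u\le3N+\ell.$$
Then $S(2N)=0$, and $S\ge0$ on $[3N,3N+\ell]$. The smallest minimiser $u$ of $S$ therefore lies in $[2N,3N)$. It satisfies $b((u,u+m])\ge dm$ for all $1\le m\le\ell$. Since $\rho$ is non-negative and non-increasing, summation by parts gives, for all $z\le u$,
$$\sum_{u<y\le u+\ell}\rho(y-z)b(y)\ge d\sum_{u<y\le u+\ell}\rho(y-z)\ge d\,\Big(\sum_{y>u}\rho(y-z)-R(\ell)\Big).$$
Substituting this into \eqref{eq:iterate}, we get $b((0,u])\ge d\,\big(V(u)-\Xi((0,u])R(\ell)\big)$, which implies \eqref{eq:sun}.

By Proposition \ref{prop:cuts}, with probability tending to $1$, both $V_N^*$ and its translate by $N$ are at least $Cn+9(N+\ell)$. Suppose that this holds and that $\Xi((0,4N])R(\ell)<Cn$. Let $b$ be excessive on $(0,4N]$, and put $B_k:=b((kN,(k+1)N])$. Then \eqref{eq:sun} and its translate give $B_0+B_1\ge8B_2$ and $B_1+B_2\ge8B_3$. Hence
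$$B_2+B_3\le\Big(\frac18+\frac9{64}\Big)(B_0+B_1)\le e^{-1}(B_0+B_1).$$
As $b$ was arbitrary, $X_n\ge1$.
\end{proof}

\subsection{Induction over scales}\label{sec:scales}

Fix $\delta:=1/50$. We call a pair $(n,g)$ \emph{good} if $n$ is even, $g\ge1/10$ and $\PP(X_n\ge g)\ge1-\delta$. Our aim is to construct good pairs in which $g$ grows almost linearly in $n$.

To start the induction, we must convert the contribution of very long jumps into a gain. These jumps may be spread over many scales. We collect them by a quadratic recursion and follow its first two moments, as is done for the hierarchical pinning model of Derrida, Hakim and Vannimenus \cite{DHV}.

\begin{lem}\label{lem:start}
If the system survives, then $(n,1/10)$ is good for arbitrarily large $n$.
\end{lem}

\begin{proof}
We may assume that $\PP(X_n<1)>\delta$ for all large even $n$, as otherwise there is nothing to prove. Put $k:=200/\delta^2$ and $C:=33/\delta$. For even $n$, define
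$$L_i:=2^{i+1}kn,\quad i\ge0,\qquad\text{and}\qquad t:=Cn/R(2L_0).$$
By Proposition \ref{prop:dichotomy} with $K=4k$, we have $\PP(\Xi((0,2n])\ge t)\ge\delta/2$ for all large even $n$. Fix such an $n$.

Divide $(0,L_0]$ into $k$ intervals of length $2n$, and let $\eta_0$ be $t$ times the number of these intervals $I$ with $\Xi(I)\ge t$. Define recursively
$$\eta_{i+1}:=\eta_i+\eta_i'+\rho(2L_i)\eta_i\eta_i',$$
where $\eta_i'$ is the translate of $\eta_i$ by $L_i$. By induction, $\eta_i$ is a bounded function of the environment in $(0,L_i]$, so $\eta_i'$ is an independent copy of $\eta_i$. Also $\eta_i\le\Xi((0,L_i])$, as we see by splitting the subsets of $(0,2L_i]$ according to which halves they meet.

Let $\mu_i:=\EE\eta_i$, $v_i:=\Var(\eta_i)/\mu_i^2$ and $z_i:=\mu_i\rho(2L_i)$. Then $\mu_0\ge kt\delta/2$ and $v_0\le2/(k\delta)=\delta/100$. From $1+\rho(2L_i)\eta_{i+1}=(1+\rho(2L_i)\eta_i)(1+\rho(2L_i)\eta_i')$, we compute
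\begin{equation}\label{eq:rec}
\mu_{i+1}=(2+z_i)\mu_i\qquad\text{and}\qquad v_{i+1}=\frac{2(1+z_i)^2+z_i^2v_i}{(2+z_i)^2}\,v_i.
\end{equation}
Suppose that $z_i\le5/4$ for all $i\ge0$. Then
$$\frac{L_i}{\mu_i}-\frac{L_{i+1}}{\mu_{i+1}}=\frac{L_i\rho(2L_i)}{2+z_i}\ge\frac14L_i\rho(2L_i)\ge\frac18\big(R(2L_i)-R(2L_{i+1})\big).$$
Summing over $i$ gives $L_0/\mu_0\ge R(2L_0)/8$. This is impossible, since $L_0/\mu_0\le4n/(t\delta)=4R(2L_0)/33$.

Hence there is a smallest $j$ with $z_j>5/4$. By \eqref{eq:rec}, we have $v_{i+1}\le v_i$ whenever $z_i^2(1+v_i)\le2$, and this holds if $z_i\le5/4$ and $v_i\le1/4$. Therefore $v_j\le\delta/100$, and Chebyshev's inequality yields
$$\PP\big(\eta_j\rho(2L_j)<9/8\big)\le\PP\big(\eta_j<\tfrac9{10}\mu_j\big)\le100\,v_j\le\delta.$$
Since $\log(9/8)>1/10$, Lemma \ref{lem:iterate} shows that $(L_j,1/10)$ is good. As $L_j\ge n$, the proof is complete.
\end{proof}

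Gains accumulate as long as no block with negative gain intervenes.

\begin{lem}\label{lem:chain}
Let $(n,g)$ be good and let $m\ge192$ be an integer. If $\PP(X_n<0)\le\delta/(4m)$, then $(mn,mg/2)$ is good.
\end{lem}

\begin{proof}
Let $I_k:=(kn,(k+1)n]$. If $b$ is excessive on $(0,2mn]$, then for $0\le i<m$,
$$b(I_i)\ge\exp\Big(\sum_{k=i}^{i+m-1}X_n(kn)\Big)\,b(I_{i+m}).$$
Summing over $i$, we see that $X_{mn}\ge mg/2$ provided that all of $X_n(kn)$, $0\le k\le2m-2$, are non-negative and the number $T$ of them that are less than $g$ is at most $m/2$. The first condition fails with probability at most $\delta/2$. Gains of non-adjacent blocks are independent, so $\Var(T)\le6m\delta$, while $\EE T\le2m\delta\le m/4$. By Chebyshev's inequality, the second condition fails with probability at most $96\delta/m\le\delta/2$.
\end{proof}

If blocks with negative gain are too frequent for Lemma \ref{lem:chain}, then Proposition \ref{prop:dichotomy} provides long jumps that bypass them. We pay for such a jump by starting it at the end of an unusually favourable stretch. This is a form of the rare-stretch strategy for pinning models; compare \cite{GT,AZ}.

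\begin{prop}\label{prop:step}
Suppose that the system survives, and let $\gamma\in(0,1)$. There is $n_0$ such that for every good pair $(n,g)$ with $n\ge n_0$, the pair $(qn,q^\gamma g)$ is good for some integer $q\ge2$.
\end{prop}

\begin{proof}
We begin by choosing constants. Fix an integer $M\ge8$ with $M-1\ge\gamma(M+1)$, and put $\varepsilon:=\delta2^{-M}/4$. Choose $j_0\ge1$ such that
\begin{equation}\label{eq:j0}
\exp\Big(-\frac{\varepsilon}{2}\,2^{-j/2}\Big\lfloor\frac{2^{j-1}}{15j+2}\Big\rfloor\Big)\le\frac{\delta}{4}\,2^{-Mj}\qquad\text{for all }j\ge j_0.
\end{equation}
Finally, choose $n_0$ such that the probability in Proposition \ref{prop:dichotomy}, with $K=2^{j_0}$ and $C=1$, is at most $\varepsilon/2$ for all even $n\ge n_0$.

Let $(n,g)$ be good with $n\ge n_0$. If $\PP(X_n<0)\le\varepsilon$, then Lemma \ref{lem:chain} applies with $m=2^M$. Since $m/2\ge m^\gamma$, we can take $q=m$.

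Suppose instead that $\PP(X_n<0)>\varepsilon$. By the choice of $n_0$, we then have
$$\PP\big(\Xi((0,2n])R(2^{j_0}n)\ge n\big)\ge\varepsilon/2.$$
Since $R(2^{j_0}n)\le\sum_{j\ge j_0}2^jn\rho(2^jn)$ and $\sum_{j\ge j_0}2^{-j}\le1$, there is $j\ge j_0$ with $2^jn\rho(2^jn)\ge2^{-j}R(2^{j_0}n)$. Setting $L:=2^{j-1}n$, we obtain
\begin{equation}\label{eq:far}
\PP\big(\Xi((0,2n])\rho(2L)\ge4^{-j}\big)\ge\varepsilon/2.
\end{equation}

Put $r:=15j$. Consider a stretch of $r+2$ consecutive blocks $I_0,\ldots,I_{r+1}$ of length $n$. We call it \emph{favourable} if each of $I_0,\ldots,I_r$ has gain at least $g$, and $\Xi(I_r\cup I_{r+1})\rho(2L)\ge4^{-j}$. These are increasing events that depend only on the environment in the stretch. By Lemma \ref{lem:harris} and \eqref{eq:far}, the stretch is favourable with probability at least
$$(1-\delta)^{15j+1}\,\frac\varepsilon2\ge2^{-j/2}\,\frac\varepsilon2,$$
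where we used $(49/50)^{16}>2^{-1/2}$.

Suppose that $(0,L]$ contains a favourable stretch, and let $b$ be excessive on $(0,2L]$. Then $b(I_0)\ge e^{rg}b(I_r)$ and $b(I_1)\ge e^{rg}b(I_{r+1})$. Applying \eqref{eq:iterate} with $(l,u]=I_r\cup I_{r+1}$ and right endpoint $2L$, we get
$$b((0,L])\ge e^{rg}\,b(I_r\cup I_{r+1})\ge e^{rg}\,\Xi(I_r\cup I_{r+1})\rho(2L)\,b((L,2L])\ge e^{rg}4^{-j}\,b((L,2L]).$$
As $g\ge1/10$, we have $\log4\le14g$, and so $X_L\ge j(15g-\log4)\ge g$.

The interval $(0,L]$ contains $\lfloor2^{j-1}/(15j+2)\rfloor$ disjoint stretches, and these are favourable independently. By \eqref{eq:j0}, it follows that $\PP(X_L<g)\le\delta/(4m)$, where now $m:=2^{Mj}$. Thus $(L,g)$ is good, and so is $(mL,mg/2)$ by Lemma \ref{lem:chain}. Here $mL=qn$ with $q:=2^{Mj+j-1}$, and
$$m/2\ge2^{(M-1)j}\ge2^{\gamma(M+1)j}\ge q^\gamma.$$
Hence $(qn,q^\gamma g)$ is good.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:branching}}\label{sec:proofs}

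\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F>0$, the system survives by Proposition \ref{prop:survival}. Conversely, suppose that it survives, and fix $\gamma\in(1/p,1)$. Let $n_0$ be as in Proposition \ref{prop:step}. Lemma \ref{lem:start} provides a good pair $(n_1,1/10)$ with $n_1\ge n_0$. Applying Proposition \ref{prop:step} repeatedly, we find $n_i\to\infty$ such that
$$\PP\Big(X_{n_i}\ge\frac1{10}\Big(\frac{n_i}{n_1}\Big)^{\gamma}\Big)\ge1-\delta\qquad\text{for all }i\ge1.$$
If $F\le0$, then Lemma \ref{lem:conc} bounds these probabilities by a constant times $n_i^{1-\gamma p}$, which tends to $0$. This contradiction shows that $F>0$. The second form of the criterion follows from \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branching}]
The inequality and the case $F>0$ are Proposition \ref{prop:survival}. If $F\le0$, then $h(\{0\})=0$ almost surely by Theorem \ref{thm:main}, and the inequality gives $s=0$ almost surely.
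\end{proof}

\subsection{Consequences for the phase transition, and further questions}\label{sec:conseq}

Write $F(a)$ for the free energy of the environment $(a\lambda_x)_{x\in\ZZ}$, which again satisfies (B).

\begin{proof}[Proof of Corollary \ref{cor:critical}]
Each term of the supremum in \eqref{eq:F} is continuous and increasing in $a$. Hence $\{a\colon F(a)>0\}$ is an open interval $(a_c,\infty)$, and by Theorem \ref{thm:main} this is the set of parameters for which the system survives.

If $a\bar\lambda\le1$, the mean of the ratio in \eqref{eq:F} is at most the probability that a $\beta$-renewal process visits $n$. So $F(a)\le0$ by Jensen's inequality. Now suppose that $\hat a:=a\exp(\EE\log\lambda_0)>1$. Since $\log Z(0,n)$ is convex in $(\log\lambda_x)_x$, Jensen's inequality bounds $F(a)$ below by the free energy of the constant environment $\hat a$. By the renewal theorem, this is the solution $f>0$ of $\hat a\sum_n\beta(n)e^{-fn}=1$. This proves the bounds on $a_c$.

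Finally, $1-h(\{0\})$ is the sum of the probabilities of the finite paths of the jump chain from $\{0\}$ to $\nl$, and each of these is continuous in $a$. So $h(\{0\})$ is upper semicontinuous in $a$. As it vanishes almost surely at $a_c$, it tends to $0$ as $a\downarrow a_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:harris}]
By Theorem \ref{thm:main}, $\log a_c$ is the quenched critical point of the pinning model at inverse temperature $\theta$, in the normalisation of \cite{BL}, in which the annealed critical point is $0$. Berger and Lacoin \cite{BL}, completing earlier work including \cite{DGLT}, proved that it is positive for all $\theta>0$ if the series diverges. If the series converges, it is $0$ for small $\theta$ by Alexander \cite{alexander}; see also \cite{lacoin,BL}. If $\alpha=0$, it is $0$ for all $\theta$ by Alexander and Zygouras \cite[Theorem 1.1]{AZ}. It is always strictly less than $\log\EE e^{\theta\omega_0}=-\EE\log\lambda_0$ by Alexander and Sidoravicius \cite{AS}.
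\end{proof}

Griffeath and Liggett \cite{GL} also showed that the homogeneous finite and infinite systems have the same critical value. We can now extend this to random environments. Suppose that $\beta(n+1)/\beta(n)$ increases to $1$, so that the system is attractive. For $l<0<r$, run the dynamics on $[l,r]$ with immortal particles at $l$ and $r$, starting with all sites occupied. By the monotone coupling of attractive systems \cite[Chapter III]{liggett}, the probability that $0$ is occupied at time $t$ is non-increasing in $t$, $-l$ and $r$. Let $\varrho$ be its infimum. This is the limiting probability that $0$ is occupied in the infinite system starting from $\ZZ$.

\begin{cor}\label{cor:infinite}
In this setting, with environment $(a\lambda_x)_{x\in\ZZ}$, we have $\EE\varrho=0$ for $a<a_c$ and $\EE\varrho>0$ for $a>a_c$.
\end{cor}

\begin{proof}
The stationary law $\nu_{l,r}$ of the dynamics on $[l,r]$ gives mass $w(A)/Z(l,r)$ to each $A$ with $\min A=l$ and $\max A=r$. Taking the infimum over $t$ first, we see that $\nu_{l,r}(0\in A)$ decreases to $\varrho$ as $-l,r\to\infty$. By stationarity and Ces\`aro averaging,
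$$\EE\varrho=\lim_{n\to\infty}\frac1n\sum_{x=0}^n\EE\,\nu_{0,n}(x\in A)=\lim_{n\to\infty}\frac{d}{d\log a}\Big(\frac1n\,\EE\log Z(0,n)\Big).$$
The functions being differentiated are convex in $\log a$ and converge to $F(a)$. So $\EE\varrho$ lies between the one-sided derivatives of $F$ with respect to $\log a$. The configuration $\{0,n\}$ shows that $F\ge0$, as $n^{-1}\log\beta(n)\to0$. By Theorem \ref{thm:main}, $F$ therefore vanishes on $(0,a_c]$ and is positive on $(a_c,\infty)$. By convexity, both derivatives are $0$ for $a<a_c$ and positive for $a>a_c$.
\end{proof}

We end with two questions that our arguments leave open. First, we do not know whether Theorem \ref{thm:main} holds without (A). This assumption allows us to compare sums over blocks, and a different notion of gain would be needed for spacing laws that oscillate wildly. Second, Proposition \ref{prop:cuts} gives no rate of convergence, so we obtain no bound on the survival probability as $a\downarrow a_c$. It would be interesting to know how its decay is related to that of $F(a)$.

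\end{document}
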